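\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
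\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\Ku}{\operatorname{Ku}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\RHom}{\mathrm R\mathcal Hom}

\numberwithin{equation}{section}

\title[Derived Torelli in positive characteristic]
{Derived Torelli for cubic fourfolds\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that two smooth cubic fourfolds over an algebraically closed
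field of characteristic $p\ge5$ have Fourier--Mukai equivalent Kuznetsov
components if and only if they admit lifts to characteristic zero with
Hodge isometric Mukai lattices. The main step, valid for every odd $p$,
is that equivalence of Kuznetsov components survives good reduction.
For this we recover the integral structure of a Fourier--Mukai comonad
from projective spaces of extensions inside a larger moduli space.
It follows that a cubic fourfold of finite height has finitely many
Fourier--Mukai partners.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

Throughout, $k$ is an algebraically closed field of odd characteristic
$p$. We assume that its cardinality is at most that of $\CC$, which is
harmless because cubics and kernels descend to countable subfields.
The letter $R$ denotes a complete discrete valuation ring of
characteristic zero with residue field $k$, uniformizer $\pi$ and fraction
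field $K$. We fix an isomorphism $\overline K\cong\CC$.
Cubic fourfolds are smooth, and equivalences are of Fourier--Mukai type.

\subsection{Derived Torelli theorem}
The Kuznetsov component of a cubic fourfold $X$ is
\[
  \Ku(X):=\langle\cO_X,\cO_X(1),\cO_X(2)\rangle^\perp\subset\Db(X).
\]
It has the Serre functor and the Hochschild homology of a K3 surface
\cite{Kuz}. Over $\CC$ it also has a Mukai lattice
$\widetilde H(\Ku(X),\ZZ)$ with a Hodge structure \cite{AT}, and an
equivalence induces a Hodge isometry \cite[Proposition~3.4]{Huy}.
Huybrechts asked for the converse, which was recently proved.

\begin{theorem*}[Guo--Zhang {\cite[Theorem~1.1]{GZ}}]
Two complex cubic fourfolds with Hodge isometric Mukai lattices have
equivalent Kuznetsov components.
\end{theorem*}

In characteristic $p$ there is no integral Hodge structure. For K3
surfaces, Lieblich and Olsson \cite{LO} replace it by the Hodge
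structures of suitable lifts. In this way they show that every
Fourier--Mukai partner is a moduli space of sheaves and that there are
finitely many partners. See \cite{BY} for twisted K3 surfaces.
By a \emph{lift} of a cubic fourfold $X$ over $k$ we mean a cubic
fourfold $\cX$ over some $R$ with special fibre $X$. We write $\cX_\CC$
for its geometric generic fibre. The analogue of Huybrechts' question is
then the following.

\begin{question*}
Let $X$ and $Y$ be cubic fourfolds over $k$. Do the Mukai lattices of
their lifts decide whether $\Ku(X)\simeq\Ku(Y)$?
\end{question*}

Earlier work in positive characteristic provides stability conditions
on $\Ku(X)$ \cite{BLMS} and necessary conditions for an equivalence, in
terms of motives and zeta functions \cite{FV,AP}. We answer the question
for $p\ge5$.

\begin{theorem}\label{thm:torelli}
Assume that $p\ge5$, and let $X$ and $Y$ be cubic fourfolds over $k$.
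Then $\Ku(X)\simeq\Ku(Y)$ if and only if there are lifts $\cX$ and $\cY$
over a common ring $R$ and a Hodge isometry
\[
  \widetilde H(\Ku(\cX_\CC),\ZZ)\xrightarrow{\ \sim\ }
  \widetilde H(\Ku(\cY_\CC),\ZZ).
\]
\end{theorem}

The harder implication is a specialization theorem, which also holds
for $p=3$.

\begin{theorem}\label{thm:specialization}
Let $\cX$ and $\cY$ be cubic fourfolds over $R$ with special fibres $X$
and $Y$. If the Mukai lattices of $\Ku(\cX_\CC)$ and $\Ku(\cY_\CC)$ are
Hodge isometric, then $\Ku(X)\simeq\Ku(Y)$.
\end{theorem}

For two cubics over a number field, spreading out the kernel of
\cite{GZ} gives this conclusion away from an unspecified finite set of
primes. Theorem~\ref{thm:specialization} gives it at every odd prime of
good reduction. For K3 surfaces one specializes an equivalence by
specializing a two-dimensional moduli space. Such a moduli space need
not exist for $\Ku(\cX_\CC)$.

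\subsection{Fourier--Mukai partners}
A cubic fourfold $Y$ is a \emph{Fourier--Mukai partner} of $X$ if
$\Ku(X)\simeq\Ku(Y)$. We say that $X$ has \emph{finite height} if
$H^4_{\mathrm{cris}}(X)$ has a slope different from $2$. Let $F(Y)$ be the
Fano variety of lines on $Y$. We obtain the following counterpart of the
results of Lieblich and Olsson.

\begin{corollary}\label{cor:partners}
Assume that $p\ge5$, and let $X$ be a cubic fourfold over $k$.
\begin{enumerate}
\item[(a)] For every Fourier--Mukai partner $Y$ of $X$, the variety
$F(Y)$ is a connected component of a moduli space of Bridgeland stable
objects in $\Ku(X)$.
\item[(b)] If $X$ has finite height, then a single lift $\cX$ serves in
Theorem~\ref{thm:torelli} for all $Y$, and $X$ has finitely many
Fourier--Mukai partners up to isomorphism.
\end{enumerate}
\end{corollary}

Over $\CC$, finiteness is due to Huybrechts \cite[Theorem~1.1]{Huy}, and
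we reduce to his result.

\subsection{Strategy of the proof}\label{sec:strategy}
Markman and Mehrotra \cite{MM} recover a K3 category from a comonad on a
moduli space $M$ of its objects. In \cite{GZ} the comonads of two complex
cubics are identified by means of twistor deformations and the slope
stability of a relative Ext sheaf. Neither tool is available to us
modulo $p$.

In Section~\ref{sec:moduli}, we construct smooth models over $R$ of
moduli spaces of stable objects. This rests on the construction of
stability conditions in \cite{BLMS,BLMNPS}, which we use in mixed
characteristic; see Proposition~\ref{prop:existence}.
In Section~\ref{sec:wall}, we show that the equivalence of \cite{GZ}
respects stability conditions, and we find a wall on which the objects of
$M$ have the same phase as an auxiliary stable object.
Section~\ref{sec:ext} contains the main argument. Near this wall,
projective spaces of extensions map finitely to a larger moduli space,
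which determines their integral structure. This identifies the two
comonads over $R$, and Theorem~\ref{thm:specialization} follows in
Section~\ref{sec:specialization}.
In Section~\ref{sec:lifting}, we lift equivalences and prove
Theorem~\ref{thm:torelli}. Corollary~\ref{cor:partners} is proved in
Section~\ref{sec:partners}.

\section{Moduli spaces over a discrete valuation ring}\label{sec:moduli}

In this section, $\cX$ is a cubic fourfold over $R$ with special fibre
$X$. We extend stability conditions and moduli spaces from $\cX_\CC$ to
$\cX$. We freely replace $R$ by a finite extension, which does not change
$k$.

\subsection{Mukai lattices}\label{sec:lattice}
The category $\Ku(\cX)$ is defined as over a field and commutes with base
change. On a geometric fibre its Serre functor is $[2]$ \cite{Kuz}.
The Hodge numbers of a cubic fourfold do not depend on the
characteristic \cite{SGA7}, and the Hochschild--Kostant--Rosenberg
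spectral sequence degenerates for parity reasons. Thus the nonzero
Hochschild homology and cohomology groups of $\Ku(X)$ are
\begin{equation}\label{eq:hh}
  \HH^0\cong\HH_2\cong k,\qquad \HH^2\cong\HH_0\cong k^{22},\qquad
  \HH^4\cong\HH_{-2}\cong k.
\end{equation}

Let $L$ be the numerical Grothendieck group of $\Ku(\cX_\CC)$ with the
pairing $(a,b):=-\chi(a,b)$. It is the algebraic part of the Mukai
lattice and has signature $(2,\rk L-2)$. For a line $l$, the projections
of $\cO_l(1)$ and $\cO_l(2)$ to the Kuznetsov component have classes
$\lambda_1,\lambda_2$ spanning a root lattice $A_2\subset L$
\cite[\S2]{AT}.

We may assume that every class in $L$ is represented by an object of
$\Ku(\cX)$. A numerically trivial class has zero Chern character, so its
specialization is numerically trivial by $\ell$-adic base change.
An object $E$ on any fibre therefore has a class $\cl(E)\in L^\vee$,
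defined by $(\cl(E),[W])=-\chi(W,E)$ for $W\in\Ku(\cX)$.

Let $g$ be the Pl\"ucker class on $F(X)$, and let
$\alpha\colon H^4(X)\to H^2(F(X))$ be induced by the universal line.
By \cite{BD}, it is an isomorphism with rational coefficients, it sends
the square of the hyperplane class to $g$, and for primitive classes
$a,b$ we have
\begin{equation}\label{eq:bd}
  g^3\cdot\alpha(a)=0,\qquad g^2\cdot\alpha(a)\cdot\alpha(b)=-6\,a\cdot b.
\end{equation}
Since $F(\cX)$ is smooth over $R$ \cite{AK}, these statements hold in the
$\ell$-adic cohomology of $X$.

\begin{lemma}\label{lem:index}
If $E$ is stable for some stability condition on a geometric fibre of
$\Ku(\cX)$, then $\cl(E)^2\ge-2$.
\end{lemma}

\begin{proof}
By Serre duality, $([E],[E])\ge-2$. The rational class
$x:=[E]-\cl(E)$ is orthogonal to $L$, hence to $A_2$. Its Chern character
is thus a primitive algebraic class $a\in H^4$, and $(x,x)=-a^2$.
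The Hodge index theorem for the divisor class $\alpha(a)$ and
\eqref{eq:bd} give $a^2\ge0$. Hence $\cl(E)^2\ge([E],[E])$.
\end{proof}

\subsection{Stability conditions}\label{sec:stability}
We use stability conditions over a base in the sense of
\cite[\S21]{BLMNPS}. Such a condition induces stability conditions on the
geometric fibres, with a common central charge $Z\colon\Lambda\to\CC$ on a
lattice $\Lambda$. We need the following results, which are valid in
mixed characteristic.
\begin{enumerate}
\item[(S1)] The map $\sigma\mapsto Z$ is a local homeomorphism. If
$\sigma$ has the support property for a quadratic form $Q$, then paths
of central charges starting at $Z$ and having $Q$-negative definite
kernels lift \cite[Theorem~22.2]{BLMNPS}.
\item[(S2)] If all semistable objects of a class $c$ on geometric fibres
are stable, then their moduli stack is a $\mathbb G_m$-gerbe over a
proper algebraic space over $R$ \cite[Theorem~21.24]{BLMNPS}.
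\item[(S3)] For a nonconstant family $\cU$ of stable objects of class $c$
over a proper curve $C$, we have
$\operatorname{Im}\bigl(-Z(\Phi_{\cU}(\cO_C))/Z(c)\bigr)>0$
\cite[Theorem~21.25]{BLMNPS}.
\end{enumerate}

\begin{proposition}[{\cite{BLMS,BLMNPS}}]\label{prop:existence}
The category $\Ku(\cX)$ has a stability condition over $R$ with
$\Lambda=A_2^\vee$, whose geometric fibres are stability conditions
constructed in \cite{BLMS}.
\end{proposition}

\begin{proof}
This is the relative form \cite[\S30]{BLMNPS} of the construction in
\cite[\S\S7--9]{BLMS}, which is made in characteristic different from
two. We go through its steps to see that they require only
$2\in R^\times$.

A plane in $X$ is rigid, since three ternary quadrics without a common
zero have no linear syzygy. So $X$ contains finitely many planes, and
there is a line lying in none of them. It lifts to $\cX$, and projection
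from the lift is a flat conic bundle over $\PP^3_R$. Let $\cB_0$ be its
even Clifford algebra. The functors in the decomposition
$\Db(\PP^3_R,\cB_0)=\langle\Ku(\cX),\cB_1,\cB_2,\cB_3\rangle$
of \cite[\S7]{BLMS} are defined over $R$, and the decomposition can be
checked on geometric fibres.

Slope stability of $\cB_0$-modules is a weak stability condition over
$R$. Here the characteristic matters only for boundedness. The maximal
slope of the sheaf underlying a semistable module exceeds its slope by at
most a constant depending on $\cB_0$, so Langer's theorem \cite{Langer}
applies. On both fibres, semistable modules satisfy the Bogomolov
inequality of \cite[\S8]{BLMS}. Given this inequality, tilting and
rotation as in \cite[\S\S25--26]{BLMNPS} produce a weak stability
condition over $R$. It induces a stability condition on $\Ku(\cX)$ by
\cite[Theorem~23.1]{BLMNPS}, whose hypotheses on $\cB_1,\cB_2,\cB_3$ are
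verified fibrewise in \cite[\S9]{BLMS}.
\end{proof}

Let $\Stab^\dagger(\cX_\CC)$ be the component of the space of numerical
stability conditions on $\Ku(\cX_\CC)$ containing those of \cite{BLMS}.
Write $Z_\sigma=(\Omega_\sigma,-)$ with $\Omega_\sigma\in L_\CC$. The map
$\sigma\mapsto\Omega_\sigma$ is a covering of an open set of classes whose
real and imaginary parts span a positive definite plane
\cite[Theorem~29.1]{BLMNPS}. Let
$\Stab^\circ(\cX_\CC)\subset\Stab^\dagger(\cX_\CC)$ be defined by
\[
  Z_\sigma(a)\ne0\qquad\text{for all }a\in L^\vee\text{ with }-2\le a^2<0.
\]
For $\Omega$ in a compact set and any bound $b$, only finitely many
$a\in L^\vee$ satisfy $a^2\ge-2$ and $|(\Omega,a)|\le b$. We have thus
removed a locally finite union of submanifolds of real codimension two,
so $\Stab^\circ(\cX_\CC)$ is open, dense and connected.

\begin{proposition}\label{prop:extension}
Every $\sigma\in\Stab^\circ(\cX_\CC)$ is the geometric generic fibre of a
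stability condition on $\Ku(\cX)$ over $R$ with $\Lambda=L^\vee$.
\end{proposition}

\begin{proof}
We argue as in \cite[\S8]{Bri}. Fix a norm on $L_\RR$. If $\Omega$ spans a
positive definite plane, there is a constant $C$ with
$\|a\|\le C|(\Omega,a)|$ for all $a\in L^\vee$ such that $a^2\ge-2$ and
$(\Omega,a)\ne0$. By Lemma~\ref{lem:index}, stability conditions on the
fibres with this central charge have the support property for
$C^2|Z|^2-\|\cdot\|^2$. In particular, the stability condition of
Proposition~\ref{prop:existence} is one with respect to $L^\vee$.
By (S1), it has a small deformation whose generic fibre lies in
$\Stab^\circ(\cX_\CC)$. Join that fibre to $\sigma$ by a path in
$\Stab^\circ(\cX_\CC)$. The constant $C$ can be chosen uniformly along
the path, so the path lifts by (S1).
\end{proof}

\subsection{Integral models}\label{sec:models}
Let $c\in L$ satisfy $c^2>0$ and $(c,L)=\ZZ$. We call
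$\sigma\in\Stab^\circ(\cX_\CC)$ \emph{$c$-general} if
$\Omega_\sigma\in L\otimes\QQ(i)$ and there is no
$a\in L^\vee\setminus\QQ c$ with $a^2\ge-2$ and
$Z_\sigma(a)/Z_\sigma(c)\in(0,1)$. The second condition excludes a
locally finite union of walls, so the stability conditions that are
general for finitely many given classes are dense.
Fix a $c$-general $\sigma$, an extension of it over $R$, and a phase for
$c$. Let $W\in\Ku(\cX)$ represent a positive multiple of
$\operatorname{Im}(-\Omega_\sigma/Z_\sigma(c))\in c^\perp$.

\begin{proposition}\label{prop:model}
Let $M(c)$ be the closure of the generic fibre in the moduli space of
$\sigma$-semistable objects of class $c$ over $R$.
\begin{enumerate}
\item[(a)] The space $M(c)$ is smooth and proper over $R$, has connected
fibres, and is a connected component of the moduli space. It carries a
universal family $\cU$ of stable objects.
\item[(b)] The line bundle $\cL:=\det\RHom(W,\cU)^{-1}$ on $M(c)$ has
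positive degree on every curve in the special fibre.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:index}, a stable factor of a semistable object has class
$tc$ with $0<t\le1$. Since $(c,L)=\ZZ$, we have $t=1$, and (S2) applies.
An object whose class pairs to $1$ with $c$ gives a determinant line
bundle of weight $-1$, which trivializes the gerbe.

The geometric generic fibre is a hyper-K\"ahler manifold of dimension
$d:=c^2+2$ \cite[Theorem~29.2]{BLMNPS}. At a closed point $[E]$ of its
closure we have $\chi(E,E)=-c^2$, so $\dim\Ext^1(E,E)=d$. The complete
local ring of the moduli space at $[E]$ is therefore a quotient of
$R[[t_1,\ldots,t_d]]$ of dimension at least $d+1$, hence the whole ring.
This proves (a). Part (b) is (S3) together with Riemann--Roch on the
curve.
\end{proof}

These models are unique, by a variant of the Matsusaka--Mumford theorem
\cite{MatMum}.

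\begin{lemma}\label{lem:mm}
Let $M$ and $M'$ be smooth proper algebraic spaces over $R$ with connected
fibres. Let $\cL$ and $\cL'$ be line bundles on them having positive
degree on all curves in the special fibres. If $\omega_{M_K}$ is trivial,
then an isomorphism $M_K\cong M'_K$ identifying $\cL_K$ with $\cL'_K$
extends to an isomorphism $M\cong M'$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the normalized closure of the graph, with projections $f$
and $f'$. Their discrepancy divisors $A$ and $A'$ are effective, and their
supports are the respective exceptional divisors. Both relative
canonical bundles are trivial, so $A-A'=m\Gamma_k$ for some $m\in\ZZ$.
The coefficients of the strict transforms of $M_k$ and $M'_k$ give
$m\le0$ and $m\ge0$. Hence $f$ and $f'$ have the same exceptional
divisors.

It follows that $f^*\cL\otimes f'^*\cL'^{-1}\cong\cO(D)$ with $D$
exceptional for both maps. As $-D$ is $f$-nef and $D$ is $f'$-nef, the
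negativity lemma gives $D=0$. (See \cite[Lemma~2.14]{BMPSTWW}; the case of
algebraic spaces follows by \'etale localization and Chow's lemma.)
A curve contracted by one projection is then contracted by the other.
Since $\Gamma\to M\times_RM'$ is finite, there is no such curve. So $f$
and $f'$ are finite and birational, hence isomorphisms.
\end{proof}

\section{Stability conditions in characteristic zero}\label{sec:wall}

In Sections~\ref{sec:wall}--\ref{sec:specialization}, the cubics $\cX$
and $\cY$ are as in Theorem~\ref{thm:specialization}. In this section, we
choose an equivalence over $\CC$ that respects stability conditions. We
then choose the stability condition used in the rest of the proof.

\subsection{Compatibility with stability conditions}
On $\cY_\CC$, set $v:=\lambda_1+\lambda_2$ and $u:=\lambda_1$, so that
$u^2=v^2=2$ and $(u,v)=1$. By \cite{LPZ}, the stability conditions of
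\cite{BLMS} lie in a chamber for $v$ whose moduli space is $F(\cY_\CC)$.
We call it the \emph{Fano chamber}. Let $\cU$ be a universal family for
this chamber, $G\colon\Db(F(\cY_\CC))\to\Ku(\cY_\CC)$ the functor with
kernel $\cU$, and $G^L$ its left adjoint. By \cite[\S5]{Add}, in the form
given in \cite[Proposition~5.1]{GZ}, there is an isomorphism of kernels
\begin{equation}\label{eq:addington}
  GG^L\cong\id\oplus\id[-2].
\end{equation}

\begin{lemma}\label{lem:rigidity}
Let $\sigma$ and $\tau$ be stability conditions on $\Ku(\cY_\CC)$ with the
same central charge. If every $\cU_m$ is stable of phase $0$ for both,
then $\sigma=\tau$.
\end{lemma}

\begin{proof}
Let $\cA_\sigma$ and $\cA_\tau$ be the hearts of objects with phases in
$(0,1]$, and let $H\ne0$ belong to one of them. By stability and Serre
duality, $\Ext^i(\cU_m,H)$ vanishes for $i\notin\{-1,0,1\}$. It vanishes
for $i\notin\{0,1\}$ unless $\cU_m[1]$ is one of the finitely many stable
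factors of $H$. The complex $\RHom(\cU,H)$ on $F(\cY_\CC)$ is nonzero by
\eqref{eq:addington}. Its support is infinite, because a nonzero perfect
complex with finite support on a smooth fourfold has Tor-amplitude of
length at least four.

Let $E\in\cA_\sigma$. For all but finitely many $m$, the spectral sequence
\[
  \Ext^i(\cU_m,H^j_\tau(E))\Longrightarrow\Ext^{i+j}(\cU_m,E)
\]
has only the columns $i=0,1$, and its abutment lies in degrees $0,1$.
Hence $H^j_\tau(E)=0$ for $|j|>1$. Exchanging $\sigma$ and $\tau$, we get
$D_\tau^{\le-1}\subset D_\sigma^{\le0}$ and
$D_\tau^{\ge1}\subset D_\sigma^{\ge0}$.

We conclude by an argument from \cite[\S4]{FLZ}. The object
$A:=H^{-1}_\tau(E)[1]$ lies in $D_\sigma^{\le0}$. It is an extension of
$E$ by an object of $D_\tau^{\ge1}$, so it also lies in $D_\sigma^{\ge0}$.
Thus $A\in\cA_\sigma$ and $A[-1]\in\cA_\tau$. As the central charges agree,
$A=0$. Dually, $H^1_\tau(E)=0$. Therefore $\cA_\sigma=\cA_\tau$.
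\end{proof}

\begin{proposition}\label{prop:psi}
There is an equivalence $\Psi\colon\Ku(\cX_\CC)\to\Ku(\cY_\CC)$ that maps
$\Stab^\dagger(\cX_\CC)$ onto $\Stab^\dagger(\cY_\CC)$.
\end{proposition}

\begin{proof}
We may take the Hodge isometry to be orientation-preserving
\cite[Lemma~2.3]{Huy}. Suppose that $\rk L<22$. Then
\cite[Proposition~2.2 and its proof, Propositions~5.5 and~5.6]{GZ} provide
an equivalence $\Psi$, a stability condition
$\sigma_X\in\Stab^\dagger(\cX_\CC)$ and a stability condition $\sigma_Y$ in
the Fano chamber with the following properties: $\Psi\sigma_X$ and
$\sigma_Y$ have the same central charge, and $\Psi^{-1}\cU$ is a family of
$\sigma_X$-stable objects. After an even shift of $\sigma_X$ and a common
rotation, Lemma~\ref{lem:rigidity} gives $\Psi\sigma_X=\sigma_Y$.

If $\rk L=22$, both categories are derived categories of K3 surfaces,
compatibly with the distinguished components \cite[\S4.3]{GZ}. One surface
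is then a fine moduli space of stable sheaves on the other, and the
resulting equivalence respects these components \cite[Appendix]{Har}.
\end{proof}

We may assume that the kernel of $\Psi$ is defined over $K$. We use $\Psi$
to identify the two lattices $L$ and the two spaces $\Stab^\circ$.

\subsection{An auxiliary wall}\label{sec:aux}
Assume that $\rk L\ge3$ until the end of Section~\ref{sec:ext}.

\begin{lemma}\label{lem:lattice}
Let $w_0\in v^\perp\otimes\RR$ have positive square, and let $V$ be a
neighborhood of $w_0$ in $L_\RR$. There is a class $s\in\mathrm O(L)\,u$
such that $n:=(v,s)$ is odd and greater than $2$, and such that the plane
$H:=\QQ v+\QQ s$ has the following properties.
\begin{enumerate}
\item[(a)] The space $H^\perp\otimes\RR$ meets $V$.
\item[(b)] No nonzero $a\in H\cap L^\vee$ satisfies $-2\le a^2\le0$.
\item[(c)] Nonproportional classes $a,b\in H\cap L^\vee$ of positive
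square satisfy $|(a,b)|>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $w_0^\perp$ is indefinite, so it contains an isotropic vector
$e_0\ne0$. A general isotropic vector near $e_0$ spans a hyperbolic plane
with $u$. Approximate this plane by a rational plane $H_0=\QQ u+\QQ\eta$
with $\eta\in u^\perp$. Since $\rk u^\perp\ge2$, weak approximation lets us
require that $-2\eta^2$ be a nonsquare. Then $H_0$ is anisotropic, and
$H_0\otimes\RR$ contains an isotropic vector $e$ as close to $e_0$ as we
wish. We have $(v,e)\ne0$. Otherwise $v$ would be orthogonal to both
conjugate isotropic lines, hence to $u$.

By Pell's equation, there is $\gamma\in\mathrm O(L)$ that preserves $H_0$,
is trivial on $H_0^\perp$ and on $L/2L$, and multiplies $e$ by a number
greater than one. Let $s:=\pm\gamma^ju$ for $j\gg0$, with the sign making
$n$ positive. Then $n$ is odd and tends to infinity. The plane $H$ tends to
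$\RR v+\RR e$, which is close to $\RR v+\RR e_0\subset w_0^\perp$. This
gives (a).

The class $v$ is not in $H_0$, as $u$ and $v$ span a definite plane, and
$s$ is primitive in $L\cap H_0$. Hence
$d\,(H\cap L^\vee)\subset\ZZ v+\ZZ s$, where $d$ is the index of
$\ZZ v\oplus(L\cap H_0)$ in its saturation in $L^\vee$. This index does not
depend on $j$. The form on $\ZZ v+\ZZ s$ is $2(x^2+nxy+y^2)$. It is
anisotropic, and nonproportional vectors of positive square have pairing
of absolute value at least $\sqrt{n^2-4}$. Its negative values are at most
$-2(n-2)$. Indeed, using the symmetries $(x,y)\mapsto\pm(y,x)$ and
$(x,y)\mapsto(-x-ny,y)$ to minimize $|x|+|y|$, we reach
$0<-y\le x\le-ny/2$, and there $x^2+nxy+y^2\le(2-n)y^2$.
Thus (b) and (c) hold once $n$ is large compared with $d$.
\end{proof}

Take a stability condition in the Fano chamber with $Z(v)=-1$, and write
$\Omega=\Omega_1+iw_0$. Apply Lemma~\ref{lem:lattice} with $V$ small, and
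replace $w_0$ by a very general $w\in V\cap(H^\perp\otimes\RR)$. We obtain
$\sigma_0$ in the Fano chamber such that a class in $L^\vee$ has real
central charge exactly when it lies in $H$. By (b), $\sigma_0$ belongs to
$\Stab^\circ$. We extend it over $R$ on both $\Ku(\cX)$ and $\Ku(\cY)$.
The kernel of its central charge $Z_0$ is negative definite, so $Z_0$ is
negative on the component of the positive cone of $H$ that contains $v$
and $s$. We consider objects of phase $1$.

\begin{lemma}\label{lem:stable}
On every geometric fibre of $\Ku(\cX)$ or $\Ku(\cY)$, a
$\sigma_0$-semistable object of class $v$ or $s$ is stable.
\end{lemma}

\begin{proof}
The classes of the stable factors lie in $H\cap L^\vee$. By
Lemmas~\ref{lem:index} and~\ref{lem:lattice}(b), they lie in one component
of the positive cone. Their sum has square $2$, so they are proportional
by Lemma~\ref{lem:lattice}(c). Since $(v,L)=(s,L)=\ZZ$, there is only one
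factor.
\end{proof}

Set
\[
  c:=3v+s.
\]
The integers $(c,v)=n+6$ and $(c,s)=3n+2$ are coprime because $n$ is odd.
Deform $\sigma_0$ over $R$ to a stability condition $\sigma_+$ that is
general for $v$, $s$ and $c$, and for which $s$ has smaller phase than
$v$. By the support property, we can take $\sigma_+$ so close to $\sigma_0$
that the following hold on all geometric fibres; compare
\cite[\S9]{BM}. The stable objects of classes $v$ and $s$ are the same
for $\sigma_0$ and $\sigma_+$. A $\sigma_0$-semistable object of class $c$
is $\sigma_+$-stable if all its proper nonzero subobjects of
$\sigma_0$-phase $1$ have smaller $\sigma_+$-phase.

Apply Proposition~\ref{prop:model} to $\sigma_+$ on both sides, using for
$\cY$ an extension of $\Psi(W_K)$. The equivalence $\Psi$ identifies the
generic fibres of the moduli spaces and their line bundles $\cL$. By
Lemma~\ref{lem:mm}, these identifications extend over $R$. Thus
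\begin{equation}\label{eq:common}
  M:=M(v),\qquad M(s),\qquad M(c)
\end{equation}
are moduli spaces for both $\Ku(\cX)$ and $\Ku(\cY)$.

\section{The relative Ext complex}\label{sec:ext}

In this section, we show that $\Psi$ respects the integral structures on
the Ext groups between objects of $M$, together with their composition.
Symbols with a prime refer to $\cY$, and symbols without one to $\cX$.
Let $\cU$ and $\cU'$ be universal families over $M$. Line bundles on $M_K$
extend to $M$, so after twisting $\cU'$ we may fix an isomorphism
$\Psi(\cU_K)\cong\cU'_K$.

\subsection{Lattices of extensions}
Two nonisomorphic stable objects of the same phase have Ext groups only in
degree one. Consequently, if $A$ and $B$ are objects over $R$ whose
reductions are $\sigma_0$-semistable of phase $1$ with no common stable
factor, then $\Ext^1(A,B)$ is a free $R$-module commuting with base change,
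and the other Ext groups vanish. We call an element \emph{primitive} if it
is nonzero modulo $\pi$.

Let $m_1,m_2,m_3\in M(R)$ have distinct reductions, and let $U_i$ and $U'_i$
be the corresponding objects. For $e\in\Ext^1(U_2,U_3)$, let
$U_3\to G_e\to U_2$ be the extension with class $e$.

\begin{proposition}\label{prop:lattices}
Let $e$ be primitive. There are an extension $U'_3\to G'\to U'_2$ in
$\Ku(\cY)$ and an isomorphism $\iota\colon\Psi(G_{e,K})\cong G'_K$ such that
the induced map
\[
  \Ext^1(U_1,G_e)\otimes K\longrightarrow\Ext^1(U'_1,G')\otimes K
\]
carries $\Ext^1(U_1,G_e)$ onto $\Ext^1(U'_1,G')$.
\end{proposition}

\begin{proof}
Choose a point of $M(s)(R)$, with objects $S$ and $S'$. The map
$\Ext^1(G_e,S)\to\Ext^1(U_3,S)$ is surjective, and its target has rank $n$.
An element with primitive image defines an extension $S\to A\to G_e$.
Thus $A$ is obtained from $S$ by two extensions
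\[
  S\longrightarrow A_1\longrightarrow U_3,\qquad
  A_1\longrightarrow A\longrightarrow U_2.
\]
Both have primitive classes, the second because its class maps to $e$.

The class of $\Psi(A_{1,K})$ is a nonzero element of
$\Ext^1(U'_3,S')\otimes K$. A primitive multiple of it defines an object
$A'_1$ over $R$ with $A'_{1,K}\cong\Psi(A_{1,K})$. Repeating this step, we
obtain a primitive extension $A'$ of $U'_2$ by $A'_1$ and an isomorphism
$\Psi(A_K)\cong A'_K$ respecting the filtrations. It identifies
\[
  \Lambda:=\Ext^1(U_1,A)\quad\text{and}\quad\Lambda':=\Ext^1(U'_1,A')
\]
with two lattices in one $K$-vector space.

Let $\PP(\Lambda)$ be the space of lines in $\Lambda$, and consider the
universal extension of $U_1\boxtimes\cO(-1)$ by $A\boxtimes\cO$. Each
geometric fibre is obtained from $S$ by three successive nonsplit
extensions with $\sigma_0$-stable quotients of class $v$. By induction,
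every nonzero subobject of $\sigma_0$-phase $1$ contains $S$. A proper one
therefore has class $s+jv$ with $0\le j\le2$, which has smaller
$\sigma_+$-phase than $c$. Hence the fibres are $\sigma_+$-stable, and we
obtain a morphism over $R$
\[
  f\colon\PP(\Lambda)\longrightarrow M(c).
\]
The pullback of $\cL$ is $\cO(\pm([W],v))$, and $([W],v)\ne0$ because $v$
and $c$ have different $\sigma_+$-phases. So $f$ contracts no curve and is
finite. In the same way we obtain a finite morphism
$f'\colon\PP(\Lambda')\to M(c)$.

The generic fibres of $f$ and $f'$ agree. Both $\PP(\Lambda)$ and
$\PP(\Lambda')$ are normal, so both are the normalization of $M(c)$ in this
generic fibre. The identity of the generic fibre thus extends to
$\PP(\Lambda)\cong\PP(\Lambda')$, which means that $\Lambda'=t\Lambda$ for
some $t\in K^\times$. Rescaling $\Psi(A_K)\cong A'_K$, we may assume that
$t=1$. Let $G'$ be the cone of $S'\to A'$. The assertion follows, since
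$\Lambda\to\Ext^1(U_1,G_e)$ and $\Lambda'\to\Ext^1(U'_1,G')$ are surjective.
\end{proof}

\subsection{Comparison of the complexes}
All products in this subsection are over $R$. Let
\[
  \cR:=\RHom(\cU_1,\cU_2)
\]
be the relative Hom complex on $M\times M$, where $\cU_i$ is the pullback of
$\cU$ from the $i$-th factor. It is perfect of Tor-amplitude $[0,2]$. Away
from the diagonal $\Delta$, it is $E[-1]$ for a vector bundle $E$ of rank
two. Identity morphisms and composition give maps
\[
  1\colon\cO_M\to\mathrm L\Delta^*\cR,\qquad
  \mu\colon\cR_{12}\otimes\cR_{23}\to\cR_{13}
\]
in the derived categories of $M$ and $M^3$. The equivalence $\Psi$ induces
an isomorphism $\psi\colon\cR_K\to\cR'_K$ compatible with both.

\begin{proposition}\label{prop:comparison}
The map $\psi$ extends to an isomorphism $\cR\cong\cR'$ that is compatible
with identities and composition.
\end{proposition}

\begin{proof}
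\emph{The extension.}
Choose $a\in\ZZ$ so that $\varphi:=\pi^a\psi$ defines a map $E\to E'$ that is
nonzero on the special fibre. Let $(m_1,m_2)$ be an $R$-point of the
complement of $\Delta$ at whose reduction $\varphi$ is nonzero, and apply
Proposition~\ref{prop:lattices} with any $m_3$ and $e$. The isomorphism
$\iota$ acts on the subobject $U_3$ and the quotient $U_2$ by scalars
$t_3,t_2\in K^\times$. Passing to subobjects and quotients, we see that
\begin{equation}\label{eq:scalars}
  t_i\psi\colon\Ext^1(U_1,U_i)\xrightarrow{\ \sim\ }\Ext^1(U'_1,U'_i)
  \qquad(i=2,3).
\end{equation}
At $(m_1,m_2)$ the map $\varphi$ is thus a multiple of an isomorphism and is
nonzero modulo $\pi$, so it is an isomorphism. The special fibre is
irreducible, so $\det\varphi$ vanishes on no divisor. Hence $\varphi$ is an
isomorphism $E\cong E'$.

Let $j$ be the inclusion of the complement of $\Delta$. Since $\Delta$ has
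codimension four, the local cohomology of $\cR$ along $\Delta$ lies in
degrees at least four. Therefore $\cR\cong\tau_{\le2}\mathrm Rj_*j^*\cR$,
and likewise for $\cR'$ and for the generic fibres. So $\varphi$ extends to
an isomorphism $\cR\cong\cR'$ with generic fibre $\pi^a\psi$. The module
$H^0(M,\mathrm L\Delta^*\cR')$ is torsion-free, as $\cR'$ has Tor-amplitude
$[0,2]$. Hence $\varphi(1)=\pi^a1'$. Both identity sections are nonzero
modulo $\pi$, so $a=0$.

\emph{Composition away from the diagonals.}
Compatibility with $\mu$ does not follow from the generic fibre, since the
relevant Hom group could have torsion. Let $T\subset M^3$ be the complement
of the diagonals, and let $\cU_3\to\cG\to\cU_2\otimes E_{23}$ be the
universal extension over $T$. Applying $\RHom(\cU_1,-)$, we obtain an exact
sequence of vector bundles
\begin{equation}\label{eq:W}
  0\longrightarrow E_{13}\longrightarrow\cW\longrightarrow
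  E_{12}\otimes E_{23}\longrightarrow0,
\end{equation}
whose extension class is $\mu|_T$ up to a universal sign. On the generic
fibre, $\Psi$ induces an isomorphism $\omega\colon\cW_K\to\cW'_K$ that is
given by $\psi$ on the outer terms. We claim that $\omega$ has no pole along
the special fibre. As every closed point lifts, it suffices to check this
at each $(m_1,m_2,m_3)\in T(R)$.

The fibre of $\cW$ at this point is generated by the images of
$\Ext^1(U_1,G_e)$, where $e$ runs through a basis of $\Ext^1(U_2,U_3)$. On
such a submodule, $\omega$ is induced by the isomorphism
$\Psi(G_{e,K})\cong G'_{\psi(e),K}$ that is the identity on $U_3$ and $U_2$.
This isomorphism is unique because $\Hom(U_2,U_3)=0$. Take $G'$ and $\iota$
as in Proposition~\ref{prop:lattices}. We now know that $\psi$ is an
isomorphism over $R$, so $t_2$ and $t_3$ in \eqref{eq:scalars} are units.
There is then an isomorphism $G'\cong G'_{\psi(e)}$ over $R$ acting by
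$t_3^{-1}$ and $t_2^{-1}$, and its composite with $\iota$ is the unique
isomorphism above. Hence $\omega$ maps $\Ext^1(U_1,G_e)$ onto
$\Ext^1(U'_1,G'_{\psi(e)})$, which proves the claim. The two sequences
\eqref{eq:W} are thus isomorphic over $R$, and $\psi$ identifies $\mu|_T$
with $\mu'|_T$.

\emph{Composition on $M^3$.}
The complex $\cR_{12}^\vee\otimes\cR_{23}^\vee\otimes\cR'_{13}$ has
Tor-amplitude in degrees at least $-2$ outside the small diagonal, and at
least $-4$ everywhere. The partial diagonals have codimension four and the
small diagonal has codimension eight. So its local cohomology along
$M^3\setminus T$ lies in degrees at least two, and restriction to $T$ is
injective on $H^0$. This completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:specialization}}\label{sec:specialization}

If $\rk L=2$, the Hodge isometry identifies the primitive cohomology
lattices, and $\cX_\CC\cong\cY_\CC$ by Voisin's Torelli theorem \cite{Voi}.
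The moduli stack of smooth cubic fourfolds is separated over $\ZZ$
\cite{Ben}, so $X\cong Y$. We may therefore assume that $\rk L\ge3$ and use
the space $M$ of \eqref{eq:common}.

\subsection{The comonads}
Let $G_X\colon\Db(M_k)\to\Ku(X)$ be the functor with kernel $\cU_k$. Its
left adjoint is $F_X(x)=\RHom(x,\cU_k)^\vee$. The comonad $F_XG_X$ on
$\Db(M_k)$ has kernel $\cR_k^\vee$. Under the adjunctions between pullback
and pushforward, its counit is the dual of $1$ and its comultiplication is
the dual of $\mu$. The same holds for the functors $F_Y$ and $G_Y$ defined
by $\cU'_k$. Reducing Proposition~\ref{prop:comparison} modulo $\pi$, we
obtain an isomorphism of kernels
\begin{equation}\label{eq:comonad}
  F_XG_X\cong F_YG_Y
\end{equation}
compatible with counits and comultiplications.

\subsection{Reconstruction of the equivalence}
The next lemma is a version of the trace argument of \cite[\S2]{MM} and
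\cite[Lemmas~5.3 and~5.4]{GZ}.

\begin{lemma}\label{lem:split}
The units $\id\to G_XF_X$ and $\id\to G_YF_Y$ are split monomorphisms of
kernels.
\end{lemma}

\begin{proof}
We treat $X$. The functor $T:=G_XF_X$ is the reduction of an endofunctor of
$\Ku(\cX)$. Its geometric generic fibre is $\id\oplus\id[-2]$ by
\eqref{eq:addington}, since $\sigma_+$ lies in the Fano chamber. By
\eqref{eq:hh}, the module $\HH_{-2}(\Ku(\cX)/R)$ is free of rank one and
commutes with base change. Hence $T$ acts on $\HH_{-2}(\Ku(X))$ as
multiplication by $2\ne0$.

Let $\theta$ generate $\HH_{-2}(\Ku(X))=\Hom(\id[-2],\id[2])$. The class
$T_*\theta$ is by definition a composite that factors through $T\theta$
\cite{CW}. Thus $T\theta\ne0$, and so $F_X\theta\ne0$. By adjunction, the
unit induces an injection $\Hom(\id,\id[4])\to\Hom(\id,T[4])$. The category
of kernels of endofunctors of $\Ku(X)$ has Serre functor $[4]$. Dualizing,
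we find that $\Hom(T,\id)\to\Hom(\id,\id)$ is surjective.
\end{proof}

Both Kuznetsov components are idempotent complete. By Lemma~\ref{lem:split}
and \cite[Proposition~2.8]{Ela}, the functor $F_X$ identifies $\Ku(X)$ with
the category of comodules over $F_XG_X$, and similarly for $Y$. Hence
\eqref{eq:comonad} gives an equivalence $\Ku(X)\to\Ku(Y)$.

It is of Fourier--Mukai type by the proof of \cite[Proposition~5.5]{GZ},
which is formal. Namely, let $\rho\colon F_X\to F_YG_YF_X$ be the coaction
obtained from \eqref{eq:comonad}, and let $r\colon G_YF_Y\to\id$ be a
retraction of the unit. Then $(rG_YF_X)\circ(G_Y\rho)$ is an idempotent
endomorphism of the kernel of $G_YF_X$, and its image represents the
equivalence. This proves Theorem~\ref{thm:specialization}.\qed

\section{Proof of Theorem~\ref{thm:torelli}}\label{sec:lifting}

In this section, $p\ge5$. We lift an equivalence to characteristic zero by
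first lifting two line bundles on the Fano variety of lines. This follows
the plan used for K3 surfaces in \cite{LO}.

\subsection{The Fano variety of lines}
Let $X$ be a cubic fourfold over $k$ and set $F:=F(X)$. Let
$\mathcal P\subset F\times X$ be the universal line, and let
$J\colon\Ku(X)\to\Db(F)$ be the functor with kernel $\cO_{\mathcal P}$.

\begin{lemma}\label{lem:fano}
The following hold.
\begin{enumerate}
\item[(a)] We have $H^1(F,\cO_F)=0$ and $\dim H^2(F,\cO_F)=1$. The group
$\Pic(F)$ has no $p$-torsion, and $g$ is not divisible by $p$.
\item[(b)] The composite
$\HH_{-2}(\Ku(X))\xrightarrow{J_*}\HH_{-2}(F)\to H^2(F,\cO_F)$ is injective.
\item[(c)] Contraction with a generator of $H^1(X,\Omega^3_X)$ is an
isomorphism $H^1(X,T_X)\to H^2(X,\Omega^2_X)_{\mathrm{prim}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The blow-up $B$ of $X\times X$ along the diagonal parametrizes two
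points of $X$ together with a line through them. Let $D$ be the exceptional
divisor, $h_1,h_2$ the hyperplane classes, and $\mathcal S$ the tautological
bundle of rank two. Dividing the cubic form on the line by the equations of
the two points, we obtain a section of $\mathcal S^\vee(h_1+h_2-2D)$. Its
zero scheme is $i\colon\mathcal P\times_F\mathcal P\hookrightarrow B$. On a
fibre $\PP^1\times\PP^1$ of the projection
$q\colon\mathcal P\times_F\mathcal P\to F$, the normal bundle is
$\cO(-1,-1)^{\oplus2}$. Hence $q_*i^*i_*q^*=2$ as correspondences, and these
act on Hodge cohomology \cite{CR}.

Since $B$ has no Hodge cohomology of odd total degree, neither has $F$.
Lifting $X$ shows that $\chi(\cO_F)=3$ and $\omega_F\cong\cO_F$, so
$\dim H^2(F,\cO_F)=1$. A line bundle of order $p$ would give a nonzero
global one-form. Finally, $g^4=108$.

(b) Lift $X$ over the Witt ring $W(k)$. The composite becomes a map of free
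modules $H^3(\Omega^1)\to H^2(\cO)$ of rank one. It equals $\alpha$ after
inverting $p$ \cite[Theorem~1.2]{MS}, and hence integrally. By
\eqref{eq:bd}, $\alpha$ is injective modulo $p$ on primitive classes.

(c) Up to a scalar, this is the connecting map of
\[
  0\to\wedge^2T_X(-3)\to\wedge^2T_{\PP^5}(-3)|_X\to T_X\to0,
\]
and the middle term has no $H^1$. The image is primitive, and both spaces
have dimension $20$.
\end{proof}

\subsection{Lifting line bundles}
The following argument is modeled on \cite{Del,Ogus}.

\begin{proposition}\label{prop:lines}
Let $\Gamma\subset\Pic(F)$ be a subgroup of rank $r+1$ containing $g$.
If $r\le10$ or $X$ has finite height, there is a lift $\cX$ such that all
line bundles in $\Gamma$ extend to $F(\cX)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fano}(a), the module $\Gamma\otimes\ZZ_{(p)}$ has a basis
$g,N_1,\ldots,N_r$ with $N_i\in\Gamma$, and it suffices to extend the $N_i$.
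The complete local ring at $X$ of the space of cubics is
$W(k)[[t_1,\ldots,t_{55}]]$. The locus where $N_i$ extends is defined by one
equation, as in \cite[\S1]{Del}. Let $A$ be the quotient by these $r$
equations, so that $\dim A\ge56-r$. We will show that
$\dim A/pA\le55-r$. Then $A[1/p]\ne0$, and $A$ has a point over a finite
extension of $W(k)$, as required.

Let $Z\subset\PP^{55}_k$ be the closure of the image of an irreducible
component of $\operatorname{Spec}(A/pA)$. The relative Picard scheme is
unramified, so the $N_i$ are defined over a smooth connected affine scheme
$Z'$ that is \'etale over $Z$. Apply the universal line to the cycles
$g^2\cdot N_i$ and take primitive parts. By \eqref{eq:bd} and the Hodge
index theorem, we obtain $r$ numerically independent cycles of codimension
two on the family of cubics.

Let $(\mathcal H,\phi)$ be the $F$-crystal of primitive $H^4$ on $Z'$. The
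classes of these cycles are horizontal and satisfy $\phi x=p^2x$. Let $T$ be
the module of sections of $\mathcal H$ lying in their $\QQ_p$-span. It has
rank $r$ over $\ZZ_p$, and $T/pT$ injects into the de Rham fibre
$H_{\mathrm{dR}}$ at a general point $z\in Z'$. By Mazur's theorem
\cite[Theorem~8.26]{BO}, the Hodge filtration $\Fil^i$ is the image of
$\phi^{-1}(p^i\mathcal H_z)$. So the $k$-span $V$ of $T/pT$ lies in
$\Fil^2$. It is the fibre of a horizontal subbundle, and $\Fil^3$ is a line.
The Kodaira--Spencer map on the tangent space of $\PP^{55}_k$ has kernel of
dimension $35$. We distinguish two cases.

Suppose that $V\cap\Fil^3=0$. Let $C\subset H_{\mathrm{dR}}$ be the image of
$p^{-1}\phi$. By Mazur's theorem, $p^{-2}\phi$ induces a $p$-linear injection
$\Fil^2/\Fil^3\to H_{\mathrm{dR}}/C$. For $x_i\in T$ and $a_i\in k$, this
gives
\[
  \sum a_ix_i=0\iff\sum a_ix_i\in\Fil^3\iff\sum a_i^px_i\in C.
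\]
The kernel of $T\otimes k\to V$ is thus contained in its Frobenius
transform. It is therefore defined over $\FF_p$, and so it is zero. Hence
$V$ has an $r$-dimensional image in $\Fil^2/\Fil^3$. By horizontality, this
image is annihilated by the Kodaira--Spencer classes of $T_zZ'$. By
Lemma~\ref{lem:fano}(c), we get $\dim Z\le55-r$.

Suppose instead that $\Fil^3\subset V$ at the general point. Then the
derivatives of $\Fil^3$ along $Z'$ lie in $V$, and Lemma~\ref{lem:fano}(c)
gives $\dim Z\le35+(r-1)$. This is at most $55-r$ when $r\le10$. If $X$ has
finite height, this case does not occur. Indeed, the fibre at $z$ then has
finite height, and by \cite[Theorem~1.6.1]{Katz} the part of slope $2$ is a
direct summand of $\mathcal H_z$ on which $p^{-2}\phi$ is bijective. It
contains $T$, and its reduction meets $\Fil^3$ trivially.
\end{proof}

\subsection{Lifting the kernel}
Let $\Phi\colon\Ku(X)\to\Ku(Y)$ be an equivalence. We choose its kernel $P$
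so that it includes the projection to $\Ku(X)$. Then
$\Ext^i(P,P)=\HH^i(\Ku(Y))$. Fix a line $l\subset Y$, let $Q_i\in\Ku(Y)$ be
the projection of $\cO_l(i)$, and set
\[
  N_i:=\det J(\Phi^{-1}Q_i)\in\Pic(F(X)),\qquad i=1,2.
\]

\begin{proposition}\label{prop:kernel}
Let $\cX$ be a lift of $X$ over $R$ such that $N_1$ and $N_2$ extend to
$F(\cX)$. Then $\Phi$ extends to an equivalence $\Ku(\cX)\simeq\Ku(\cY)$ for
some lift $\cY$ of $Y$ over $R$.
\end{proposition}

\begin{proof}
Suppose that $Y$ and $P$ have been lifted to $Y_j$ and $P_j$ over $R/\pi^j$.
By Nakayama's lemma, $P_j$ defines an equivalence $\Phi_j$ of Kuznetsov
components. Choose any lift $Y_{j+1}$ of $Y_j$. For a perfect complex $E$
over $R/\pi^j$, let $\ob(E)$ be the obstruction to extending it modulo
$\pi^{j+1}$. It is the product of the Atiyah class with the Kodaira--Spencer
class \cite[IV.3.1]{Ill}, \cite{HT}. In particular, it is compatible with
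pullback and pushforward, it obeys the Leibniz rule, and its trace is
$\ob(\det E)$. Set $o:=\ob(P_j)\in\HH^2(\Ku(Y))$. Changing $Y_{j+1}$ by
$\xi\in H^1(Y,T_Y)$ changes $o$ by $\kappa(\xi)$, where
\[
  \kappa\colon H^1(Y,T_Y)\longrightarrow\HH^2(\Ku(Y))
\]
is contraction with the Atiyah class of $P$.

The map $\kappa$ is injective. Indeed, let $Y_\xi$ be the first-order
deformation given by $\xi$. If $\kappa(\xi)=0$, then $P$ extends to
$X\times Y_\xi$. Composing with $\Phi^{-1}$, we see that the kernel of the
projection to $\Ku(Y)$ extends to $Y\times Y_\xi$. Its class $\ch_4$ then
stays in the Hodge filtration, so it is annihilated by contraction with
$\xi$. This class is the diagonal plus a polynomial in the hyperplane
classes. Hence $\xi$ acts trivially on Hodge cohomology, and $\xi=0$ by
Lemma~\ref{lem:fano}(c).

For an object $E$, let $\tau\colon\Ext^2(E,E)\to\HH_{-2}$ be the trace with
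values in Hochschild homology. Define
\[
  \chi\colon\HH^2(\Ku(Y))\longrightarrow\HH_{-2}(\Ku(Y))^{\oplus2},\qquad
  \beta\longmapsto\bigl(\tau(\beta_{Q_i})\bigr)_i
  =\bigl(\beta\cap\ch(Q_i)\bigr)_i.
\]
The pairing of $\HH^2$ with $\HH_0$ is the Mukai pairing, which is perfect
and computes $\chi(-,-)$ on Chern characters \cite{Shk}. The Gram matrix of
$Q_1,Q_2$ has determinant $3$, so their Chern characters are independent.
By \eqref{eq:hh}, the kernel of $\chi$ has dimension $20$.

We claim that $\chi(o)=0$. The line $l$ lifts to $Y_{j+1}$, so $Q_i$ has a
lift $Q_{i,j}$ over $R/\pi^j$ with $\ob(Q_{i,j})=0$. Set
$E:=\Phi_j^{-1}Q_{i,j}$. The Leibniz rule gives $o_{Q_i}=-\Phi(\ob E)$.
Since $H^1(F,\cO_F)=0$, the line bundle $\det J(E)$ is the only lift of
$N_i$, so it extends by assumption. The functor $J$ is defined over $R$, and
thus
\[
  \operatorname{tr}J(\ob E)=\ob(\det J(E))=0.
\]
The left-hand side is the image of $\tau(\ob E)$ under the injection of
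Lemma~\ref{lem:fano}(b). Hence $\tau(\ob E)=0$, which proves the claim.

The claim holds for every choice of $Y_{j+1}$, so
$\operatorname{im}\kappa\subset\ker\chi$. Both spaces have dimension $20$.
We can therefore choose $Y_{j+1}$ with $o=0$, and $P_j$ extends. In the limit
we obtain a cubic $\cY$ over $R$ and a formal kernel, which is algebraic by
\cite[Proposition~3.6.1]{Lie}. It defines an equivalence by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torelli}]
If lifts with Hodge isometric Mukai lattices exist, then
Theorem~\ref{thm:specialization} gives an equivalence. Conversely, let $\Phi$
be an equivalence. The group generated by $g,N_1,N_2$ has rank at most three.
By Propositions~\ref{prop:lines} and~\ref{prop:kernel}, there are lifts with
$\Ku(\cX)\simeq\Ku(\cY)$. The geometric generic fibre of this equivalence
induces a Hodge isometry \cite[Proposition~3.4]{Huy}.
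\end{proof}

\section{Fourier--Mukai partners}\label{sec:partners}

\begin{proof}[Proof of Corollary~\ref{cor:partners}]
(a) Choose lifts as in Theorem~\ref{thm:torelli}, and $\Psi$ as in
Proposition~\ref{prop:psi}. The stability conditions of \cite{BLMS} on
$\cY_\CC$ have $\Omega\in A_2\otimes\CC$. The ample divisor class that they
define on $F(\cY_\CC)$ comes from $A_2\cap v^\perp$, so it is a positive
multiple of $g$. Take a nearby $v$-general stability condition. Ampleness is
an open condition, so its line bundle $\cL$ extends to an ample line bundle
on $F(\cY)$. Let $M(v)$ be the corresponding model for $\Ku(\cX)$ from
Proposition~\ref{prop:model}. By Lemma~\ref{lem:mm}, we have
$M(v)\cong F(\cY)$, and we pass to the special fibre.

(b) Apply Proposition~\ref{prop:lines} to $\Gamma=\Pic(F(X))$ to obtain a
lift $\cX$. By Proposition~\ref{prop:kernel}, every Fourier--Mukai partner
$Y$ of $X$ has a lift $\cY$ with $\Ku(\cY)\simeq\Ku(\cX)$. There are only
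finitely many possibilities for $\cY_\CC$ by \cite[Theorem~1.1]{Huy}. Since
the moduli stack of smooth cubic fourfolds is separated \cite{Ben},
$\cY_\CC$ determines $Y$.
\end{proof}

\begin{remark}
The prime $2$ is excluded by Proposition~\ref{prop:existence} and
Lemma~\ref{lem:split}. The prime $3$ is excluded only in
Section~\ref{sec:lifting}, and we do not know whether every equivalence lifts
in that characteristic.
\end{remark}

\end{document}
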